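# An elementary proof of the set-coloring Ramsey bound for paths and even cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ding, Fan, Hu, Jiang and Wang proved that the set-coloring Ramsey numbers of paths and even cycles lie a linear amount below the Erdős–Gallai counting bound. We give a short, self-contained proof of their theorem, with a better constant. A greedy search replaces the regularity lemma and the connected-matching method, and no extremal theorem is quoted. An optional last section improves the gap from exponentially small to polynomially small, with the best possible exponent.

## 1. Introduction

Fix integers $r>s\ge t\ge1$. Let $R(G;r,s,t)$ be the least $N$ such that, however the edges of $K_N$ are labelled by $s$-subsets of $[r]$, some copy of $G$ has $t$ colors common to all its edges. Write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices. Put
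$$
Q=\binom rt,\qquad P=\binom st,\qquad \alpha=\frac QP>1,\qquad j=\lfloor\alpha\rfloor,\qquad
b(\alpha)=\frac{\alpha j-\sqrt{\alpha j(j+1-\alpha)}}{\alpha-1}.
$$

**Theorem 1.** *Let $\gamma=\dfrac{\alpha-1}{4\alpha(2\alpha)^Q}$ and $c=\min\{b(\alpha),\alpha-\gamma\}$. As $n\to\infty$,*
$$
R(P_n;r,s,t)\le(c+o(1))n,\qquad R(C_n;r,s,t)\le(c+o(1))n\quad(n\text{ even}).
$$

**Previous results.** For paths, the Erdős–Gallai theorem [5] gives the coefficient $\alpha$. The main theorem of Chen, Ding, Fan, Hu, Jiang and Wang [3, Theorem 5.1] is Theorem 1 with $\gamma$ replaced by the smaller number
$$
\frac{\alpha-1}{4096\,P(\alpha+1)^2\lceil2(\alpha+1)\rceil^{Q}}.
$$
Thus Theorem 1 contains their result in full. For ordinary colorings ($s=t=1$), the coefficient $r$ had been improved by Sárközy [11], by Davies, Jenssen and Roberts [4], and by Knierim and Su [7], who reached $r-\frac12$ for $r\ge4$. We do not improve on that special case.

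The proof in [3] is the only one I know for general $r,s,t$. It uses Szemerédi's regularity lemma, the embedding lemma of Łuczak's connected-matching method [10], the Faudree–Schelp theorem [6], and the Erdős–Gallai theorems for paths and for matchings. On top of these it runs a stability argument that discards exceptional components. Letzter's streamlining of Łuczak's method [9] still relies on regularity.

**What is new.** Our proof uses none of these tools. It has three steps.

1. A greedy search shows that a $C_n$-free graph becomes $P_n$-free after few edges are deleted (Section 2). This is the main new ingredient.
2. One longest-path argument bounds the number of edges in a component (Section 3).
3. Summing over components gives both $b(\alpha)$ and $\alpha-\gamma$, with no exceptional vertices and no hierarchy of constants (Section 4).

Section 5 is not needed for Theorem 1. It proves a stronger bound when $\alpha$ is an integer.

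**Credit.** Closing a path into an even cycle through the layers of a search goes back to Bondy and Simonovits [2]. A qualitative form of Lemma 2 is implicit in Łuczak's method. Lemma 3 is a weak form of a theorem of Kopylov [8] (see also [1]), and we prove it directly by standard path exchanges. Tracking the deficit from the Erdős–Gallai bound follows [7] and [3]. The count of pairs in a common refinement of partitions is taken from [3], and overlaps of components were used earlier in [11] and [4].

## 2. From even cycles to paths

**Lemma 2.** *Let $m\ge1$ be an integer and let $n\ge9m^5$ be even. Every $C_n$-free graph on $N\ge n$ vertices can be made $P_n$-free by deleting at most $4N^2/m$ edges.*

*Proof.* Let $G$ be a nonempty $C_n$-free graph on at most $N$ vertices. We find a nonempty vertex set $S$ and at most $4|S|N/m$ edges whose deletion destroys every $P_n$ meeting $S$. The lemma follows by repeating this in $G-S$.

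If some vertex has degree at most $2N/m$, let $S$ consist of that vertex and delete its edges. So assume that all degrees exceed $2N/m$.

*The search.* Choose a root $v$, and put $A_0=\{v\}$ and $S_1=N_G(v)$. For $k=1,\dots,m^2$, build a set $A_k\subseteq S_k$ greedily, starting from $A_k=\emptyset$. Call a vertex *reached* if it has at least two neighbors in $A_k$. While some vertex of $S_k\setminus(A_0\cup\dots\cup A_k)$ has more than $N/m$ unreached neighbors, add it to $A_k$. When this stops, let $S_{k+1}$ be the set of reached vertices. The sets $A_k$ are disjoint, while the sets $S_k$ may overlap.

Each addition raises $\sum_y\min\{2,|N_G(y)\cap A_k|\}\le2N$ by more than $N/m$, so $|A_k|\le2m$. Hence $A=\bigcup_kA_k$ satisfies $|A|\le3m^3\le N/(3m^2)$. By the stopping rule,
$$
\text{every vertex of }S_k\setminus A\text{ has at most }N/m\text{ neighbors outside }S_{k+1}.\tag{1}
$$
By induction, (1) and the degree assumption give $|S_k|>N/m>|A|$ for every $k$.

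*The deletion.* Let $e(X,Y)$ count the ordered adjacent pairs in $X\times Y$, and let $\operatorname{vol}(X)\in[0,N^2]$ be the sum of the degrees in $X$. Some $k\le m^2$ satisfies $\operatorname{vol}(S_{k+1})-\operatorname{vol}(S_k)\le N^2/m^2$. Put $S=S_k$ and $T=S_{k+1}$. By (1),
$$
e(S,T^c)\le|S|N/m+|A|N,
$$
and
$$
e(T,S^c)=e(S,T^c)+\operatorname{vol}(T)-\operatorname{vol}(S)\le e(S,T^c)+N^2/m^2.
$$
Delete the edges from $S$ to $T^c$, the edges from $T$ to $S^c$, and the edges meeting $A$. Their number is at most
$$
2|S|N/m+3|A|N+N^2/m^2\le 4|S|N/m.
$$

*Closing a path.* In the remaining graph every step from $S$ leads to $T$, and every step from $T$ leads to $S$. Suppose a remaining $P_n$ meets $S$. Then every second vertex along it lies in $S$. Since $n-2k$ is even and $2\le n-2k\le n-2$, it has a subpath with $n-2k$ edges and both ends in $S=S_k$. This subpath avoids $A$.

For $i\ge2$, any two vertices of $S_i$ can be assigned distinct neighbors in $A_{i-1}\subseteq S_{i-1}$. So we can extend the two ends disjointly through $A_{k-1},\dots,A_1$, and then join both to $v$. This adds $2k$ edges and gives a $C_n$ in $G$, a contradiction. ∎

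## 3. Components without a long path

**Lemma 3.** *If $G$ is a connected $P_n$-free graph on $\ell\ge n$ vertices, then for some real $d\in[0,n/2]$,*
$$
2e(G)\le n^2-d^2+2d(\ell-n).
$$

*Proof.* Let $L=v_1\dots v_w$ be a longest path, so $w<n$. Let $\nu$ be the number of non-adjacent pairs in $V(L)$, and put $d=\min\{w/2,\sqrt{2\nu}\}$.

**Claim.** *If a $p$-vertex path $Z$ disjoint from $L$ ends at a vertex $y$ with $q\ge1$ neighbors on $L$, then $p+q-1\le d$.*

Let $I=\{i:yv_i\in E(G)\}$. Since $L$ is longest, $I\subseteq[p+1,w-p]$ and $I$ contains no two consecutive integers. Thus $2q-1\le w-2p$, and so $p+q-1\le w/2$.

The following pairs are non-adjacent.

- $v_{h+1}v_{i+1}$ for $h<i$ in $I$. Otherwise $v_1\dots v_h\,y\,v_i\dots v_{h+1}\,v_{i+1}\dots v_w$ is longer than $L$.
- $v_av_{i+h}$ for $i\in I$, $1\le a\le p$ and $1\le h\le p+1-a$. Otherwise $Z\,v_i\dots v_a\,v_{i+h}\dots v_w$ has $w+p+2-a-h>w$ vertices.

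The two families are disjoint, because $\min I>p$. For fixed $a$, the sum $i+h$ takes at least $q+p-a$ values. Hence
$$
\nu\ge\binom q2+\sum_{a=1}^p(q+p-a)=\binom{p+q}2\ge\frac{(p+q-1)^2}{2},
$$
which proves the claim.

Now delete the vertices outside $L$ one at a time, as follows. In the current connected graph, let $Z$ be longest among the paths that avoid $L$ and start at a vertex with a neighbor on $L$. All neighbors of the last vertex of $Z$ lie on $L\cup Z$, so deleting that vertex keeps the graph connected. Its degree is at most $d$, by the claim applied to whichever end of $Z$ has more neighbors on $L$. Therefore
$$
2e(G)\le w^2-2\nu+2d(\ell-w)\le w^2-d^2+2d(\ell-w).
$$
For fixed $d$, the last expression increases with $w\ge d$, so we may replace $w$ by $n$. ∎

For a set $U$ of $zn$ vertices spanning $e(U)$ edges, define
$$
\delta(U)=z-\frac{2e(U)}{n^2},\qquad \mu(U)=z^2-\frac{2e(U)}{n^2}.
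$$
So $n^2\mu(U)$ counts the pairs in $U\times U$ that are not edges. Let $\psi(z)=\{z\}(1-\{z\})$, where $\{z\}$ is the fractional part.

**Corollary 4.** *In a $P_n$-free graph, let $U$ be a set of $zn$ vertices such that $z\le1$ or $U$ is a component. Then*
$$
\delta(U)\ge\psi(z)\qquad\text{and}\qquad\mu(U)\le4\max\{1,z^2\}\,\delta(U).
$$

*Proof.* If $z\le1$, both inequalities follow from $\delta=z(1-z)+\mu$ and $\mu\ge0$.

If $z>1$, the bound in Lemma 3 is largest at $d/n=\min\{z-1,\frac12\}$. This gives
$$
\delta\ge(z-1)(2-z)\quad\text{if }1<z\le\tfrac32,\qquad\quad \delta\ge\tfrac14\quad\text{if }z\ge\tfrac32.\tag{2}
$$
In both cases $\delta\ge\psi(z)$. In the first case $\mu=\delta+z(z-1)\le4\delta$, and in the second $\mu\le z^2\le4z^2\delta$. ∎

## 4. Proof of Theorem 1

Call $x\ge1$ *feasible* if, for infinitely many $n$, the complete graph on $N=\lfloor xn\rfloor$ vertices has a labelling in which no $P_n$ has $t$ common colors, or in which $n$ is even and no $C_n$ does. Since $c\ge1$, it suffices to prove that every feasible $x$ is at most $c$. Limits below are taken along these $n$.

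For each $t$-set of colors, take the spanning graph of the edges whose labels contain it. Each edge of $K_N$ lies in exactly $P$ of these $Q$ graphs. In the cycle case, apply Lemma 2 to each graph with $m=\lfloor(n/9)^{1/5}\rfloor$, which deletes $o(n^2)$ edges. In either case we obtain $P_n$-free graphs $H_1,\dots,H_Q$. Every pair is an edge of at most $P$ of them, and $\sum_i2e(H_i)=PN^2-o(n^2)$.

Partition the vertices into the components of $H_i$. While two parts have total size at most $n$, merge them. Call the resulting partition $\mathcal U_i$. Each part is a component or has size at most $n$, so Corollary 4 applies to it. Any two parts have total size greater than $n$, so $|\mathcal U_i|\le2x$.

Write $\sum\delta$ and $\sum\mu$ for the sums over all $i$ and all $U\in\mathcal U_i$, computed in $H_i$. No edge of $H_i$ joins two parts of $\mathcal U_i$, so
$$
\sum\delta\ \longrightarrow\ Qx-Px^2=Px(\alpha-x).\tag{3}
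$$

**The bound $x\le b(\alpha)$.** The function $\psi$ is continuous. It is also subadditive, because for $u,v\in[0,1)$ the quantity $\psi(u)+\psi(v)-\psi(u+v)$ equals $2uv$ or $2(1-u)(1-v)$. So Corollary 4 gives $\sum\delta\ge Q\psi(N/n)$, and (3) yields
$$
x^2\le\alpha\,(x-\psi(x)).
$$
In particular $x\le\alpha<j+1$. Hence $x-\psi(x)\le j+(x-j)^2$: this is an equality if $x\ge j$, and is trivial if $x<j$. Therefore
$$
(\alpha-1)x^2-2\alpha jx+\alpha j(j+1)\ge0.
$$
The smaller root of this quadratic is $b(\alpha)$. The larger root is at least $\alpha j/(\alpha-1)>\alpha\ge x$. Thus $x\le b(\alpha)$.

**The bound $x\le\alpha-\gamma$.** The common refinement of $\mathcal U_1,\dots,\mathcal U_Q$ has at most $(2x)^Q$ cells. By Cauchy–Schwarz, at least $N^2/(2x)^Q$ ordered pairs, including diagonal pairs, lie within a cell. Each such pair lies inside a part of every $\mathcal U_i$, but is an edge of at most $P$ of the graphs $H_i$. With Corollary 4, this gives
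$$
\frac{(Q-P)(N/n)^2}{(2x)^Q}\le\sum\mu\le4x^2\sum\delta.
$$
By (3) and $x\le\alpha$,
$$
\alpha-x\ge\frac{\alpha-1}{4x(2x)^Q}\ge\gamma.
$$
This completes the proof of Theorem 1. ∎

## 5. A supplement: the size of the gap

If $\alpha$ is not an integer, then $b(\alpha)<\alpha$ already gives a gap. If $\alpha$ is an integer, then $b(\alpha)=\alpha$, and the gap in Theorem 1 is exponentially small in $Q$. Replacing the count of cells by the standard trace bound on rank gives much more.

**Theorem 5.**

(a) *If $\alpha$ is an integer, Theorem 1 holds with $c=\alpha-(32\alpha Q)^{-1/2}$.*

(b) *If $r\ge4$ is a power of $4$, then every connected $n$-vertex graph $G$ satisfies*
$$
R(G;r,r/2,1)\ge\Bigl(2-\frac{2}{\sqrt r+1}-o(1)\Bigr)n.
$$

In (b) we have $\alpha=2$ and $Q=r$, so the gap lies between $1/(8\sqrt Q)$ and $2/\sqrt Q$. Hence the exponent of $Q$ in (a) cannot be improved.

*Proof of (a).* Keep the notation of Section 4 and write $x=\alpha-y$. We know that $y>0$. Since $(32\alpha Q)^{-1/2}<\frac14$, we may assume $y<\frac14$.

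Define a symmetric $N\times N$ matrix $M$ by
$$
M_{uv}=\#\{i:u,v\text{ lie in the same part of }\mathcal U_i\}-P.
$$
Its trace is $(Q-P)N$. Its columns lie in the span of the indicator vectors of the parts, so its rank is at most $2xQ$.

All but $o(n^2)$ pairs $(u,v)$ are edges of exactly $P$ graphs $H_i$. For such a pair, $M_{uv}\in[0,Q-P]$ is the number of times the pair is counted in $n^2\sum\mu$. The other entries have absolute value at most $Q$. By Cauchy–Schwarz applied to the nonzero eigenvalues,
$$
\frac{(Q-P)^2N^2}{2xQ}\le\sum_{u,v}M_{uv}^2\le(Q-P)\,n^2\sum\mu+o(n^2).
$$
Thus
$$
\sum\mu\ge\Bigl(1-\frac1\alpha\Bigr)\frac x2-o(1).\tag{4}
$$

Let $g(z)=\{z\}\min\{1-\{z\},\frac14\}\le\frac3{16}$. This continuous periodic function is concave on $[0,1]$ and vanishes at both ends. It is therefore subadditive: for $u,v\in[0,1)$, use the concavity of $g$ if $u+v\le1$, and that of $z\mapsto g(1-z)$ otherwise.

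Every part $U$, of size $zn$, satisfies
$$
\delta(U)-\frac{\mu(U)}{16x^2}\ge g(z).
$$
Indeed, for $z\le1$ the left side is at least $\delta-\mu=z(1-z)$. For $z>1$ it is at least $\frac34\delta$ by Corollary 4. By (2), this is at least $\frac14(z-1)$ when $z\le\frac32$, and at least $\frac3{16}$ otherwise.

Sum over all parts, and use subadditivity, (3) and (4). In the limit,
$$
Qy\Bigl(1-\frac y\alpha\Bigr)-\frac{1-1/\alpha}{32x}\ \ge\ Qg(x)=Qy(1-y).
$$
This simplifies to $Qy^2\ge1/(32x)\ge1/(32\alpha)$, as required. ∎

*Proof of (b).* Let $J_4$ be the $4\times4$ all-ones matrix, and let $W$ be the $r\times r$ tensor power of $J_4-2I_4$. This is the standard regular Hadamard matrix: its entries are $\pm1$, its columns are orthogonal, and each row sums to $\sqrt r$.

Use the rows as colors, and replace each column by a class of $h=\lfloor2(n-1)/(r+\sqrt r)\rfloor$ vertices. Label an edge between two classes by the $r/2$ rows in which the two columns agree. Label the edges inside a class arbitrarily.

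A component of any color lies in classes that have the same sign in that row. It therefore has at most $h(r+\sqrt r)/2<n$ vertices. Hence $R(G;r,r/2,1)>rh$, which gives the stated bound. ∎
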